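\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{Infinitely many deformation classes of real manifolds\\ with the same topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
In every dimension $n\geq 3$, we construct infinitely many real projective manifolds which are deformation equivalent over $\C$ and equivariantly diffeomorphic, no two of which are deformation equivalent over $\R$. For K\"ahler deformations, this already happens for rational threefolds.

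\medskip
\noindent{\small Keywords: Real algebraic manifold, deformation, quasi-simplicity, ruled threefold.\\
AMS Classification: 14P25, 14J10, 14J30, 32G05.}

\section*{Introduction}

A {\it real structure} on a compact complex manifold $X$ is an antiholomorphic involution $c_X$. Its fixed locus $\R X$ is the {\it real part}. A real deformation (see \S\ref{overC}) changes neither the complex deformation class of $X$ nor the equivariant diffeomorphism type of $(X,c_X)$. A basic question of the subject is how far these two invariants are from determining the real deformation class. When they do determine it, the complex class is called {\it quasi-simple}. This is so for curves, rational surfaces \cite{DK}, minimal ruled surfaces \cite{W1} and minimal K\"ahler surfaces of Kodaira dimension zero (see \cite{DIK1}, \cite{CF}). Welschinger \cite{W2} proved it in every dimension for manifolds ruled over a curve.

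The first exceptions were found by Kharlamov and Kulikov \cite{KK} among Campedelli surfaces. There, the topology still determines the real class up to finitely many possibilities, since a complex class of surfaces of general type contains only finitely many real ones. This finiteness is stated for all K\"ahler surfaces in \cite{Kh}, \S 3.2 (see \cite{DIK2} for the status of the elliptic and irrational ruled cases). We prove that from dimension three on, even this weak form of quasi-simplicity is false.

\begin{theo}\label{main}
1. For every $n\geq3$, there are infinitely many real projective manifolds of dimension $n$ which lie in one complex deformation class, are equivariantly diffeomorphic to each other, and lie in pairwise distinct real deformation classes.

2. If all deformations are required to have K\"ahler fibers, there are infinitely many real rational threefolds with these three properties.
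\end{theo}

The first part allows arbitrary compact complex manifolds in the deformations, as in \cite{W2}. The second follows the convention of \cite{Kh}.

The examples are explicit. We start from complex deformation equivalent real $\C P^1$-bundles $W_k$ over a surface, whose real parts are circle bundles of Euler number $\pm 4k$ over a torus. We blow up a curve of positive genus whose real part is isotopic to a fiber. This makes the real part non-orientable, and we show that the Euler number is then lost, not only by the real part but by the whole involution. On the other hand, the blowing down survives in the entire deformation class, so that the Euler number remains an invariant of real deformations.

The manifolds $W_k$ are auxiliary and rest on earlier ideas. Circle bundles as real parts of ruled threefolds occur in the work of Koll\'ar (see \cite{Ko1}, \cite{Ko2}), and deformations of rank two bundles through very unstable ones were studied on $\C P^2$ by Str\o mme \cite{St}. The control of the Albanese map in a limit (\S\ref{torus}, first step) is an argument of Catanese \cite{Cat}.

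The first section contains the construction. The results are stated in the second and proved in the third.

\section{Real ruled threefolds and their blowing ups}

\subsection{Elementary transformations}

Let $(w,x)$ be the affine coordinates of $\C P^1\times\C P^1$. Let $V=\cO(1)\oplus\cO(-1)$ on the second factor and let $\cV$ be its pull back to the product. We write $P(F)$ for the bundle of lines of a vector bundle $F$.

Given $b\in\C$ and a line subbundle $L\subset V$, the {\it elementary transformation} at $(b,L)$ replaces $\cV$ by the sheaf of its sections which take values in $L$ along $\{w=b\}$. Performing it at $(b_1,L_1),\dots,(b_m,L_m)$ with distinct $b_i$, we get a rank two bundle $F\subset\cV$ of determinant $\cO(-m,0)$. The {\it type} of $P(F)$ is the unordered list of the degrees of the $L_i$.

The threefold $P(F)$ coincides with $P(\cV)$ near $\{w=\infty\}$. Call two such threefolds {\it equivalent} if they are joined by a chain of holomorphic families of projective bundles over $\C P^1\times\C P^1$ which coincide with $P(\cV)$ near $\{w=\infty\}$. The line subbundles of $V$ of a given degree are parametrized by a Zariski open subset of a projective space. Hence threefolds of the same type are equivalent.

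\begin{lemma}\label{moves}
The equivalence class does not change when a pair $(1,-1)$ is removed from the type, or when a pair $(1,-3)$ is replaced by $(-1,-1)$.
\end{lemma}

\noindent{\bf Proof:}
Let $t$ range over the unit disc $\Delta$, and place all the other elementary transformations in $|w|>1$. The first assertion follows from the family $(w-t)\cO(1)\oplus(w+t)\cO(-1)\subset\cV$, whose member at $t=0$ is a twist of $\cV$.

For the second, choose $u,v\in H^0(\C P^1;\cO(2))$ without common zero, and consider the morphisms $V(-2)\to V$ given by
$$\phi_t=\begin{pmatrix}tv&u^2-v^2\\ t^2&-tv\end{pmatrix},\qquad
\phi'_t=\begin{pmatrix}tu&u^2-v^2\\ 0&-tu\end{pmatrix}.$$
Let $\theta$ be either $wu\,{\rm Id}-\phi_t$ or $wu\,{\rm Id}-\phi'_t$. In both cases $\det\theta=u^2(w^2-t^2)$. On $\Delta\times\C\times\C P^1$, set
$$\cF={\rm im}(\theta)+(w^2-t^2)\cV .$$
Where $u\neq0$, we have $\cF={\rm im}(\theta)\cong\cV(-2)$. Near $u=0$, the upper right entry of $\theta$ is invertible. In suitable frames, $\theta$ is then ${\rm diag}(1,u^2(w^2-t^2))$ and $\cF=\cO\oplus(w^2-t^2)\cO$. So $\cF$ is locally free, and its restriction to each value of $t$ is given by the same formula. It equals $\cV$ away from $w=\pm t$, so that it extends over $w=\infty$ and the other transformations can be performed on it.

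For $t\neq0$, this bundle results from the elementary transformations at $w=\pm t$ along the images of $\theta|_{w=\pm t}$. With $\phi_t$, both images are spanned by the first column, which vanishes nowhere, so they have degree $-1$. With $\phi'_t$, the image at $w=t$ is spanned by the nowhere vanishing column $(v^2-u^2,2tu)$ and has degree $-3$, while the image at $w=-t$ is $\cO(1)$. Since $\phi_0=\phi'_0$, the two families have the same central member. $\square$

\subsection{Real ruled threefolds with large Euler number}\label{ruled}

Let $N=\cO(1)$ and $N'=\cO(-1)$ be the two summands of $V$. Let $Q\subset V$ be the image of $\cO(-3)$ under $(x,x^2-1)$, where $x$ is viewed as a section of $\cO(4)$ and $x^2-1$ as a section of $\cO(2)$. These three line subbundles are real. For $k\geq0$, choose real numbers $0<b_1<\dots<b_{4k+2}<1$ and take for $L_1,\dots,L_{4k+2}$ the sequence
$$\underbrace{Q,N,N,N,\ \dots,\ Q,N,N,N}_{k\text{ blocks}},\ N',N'.$$
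Let $F_k$ be the resulting bundle twisted by $2k+1$ times the divisor $\{w=0\}$, and let $W_k=P(F_k)$. The bundle $F_k$ is real, has trivial determinant and equals $\cV$ over $|w|>1$. For instance, $F_0=\cO(-1,1)\oplus\cO(1,-1)$.

\begin{prop}\label{euler}
The threefolds $W_k$ are all equivalent. The real part $\R W_k$ is an orientable circle bundle of Euler number $\pm4k$ over the torus $\R P^1\times\R P^1$. In particular, $H_1(\R W_k;\Z)=\Z^2\oplus\Z/4k\Z$, and the plane bundle $\R F_k$ has Euler number $\pm2k$.
\end{prop}

\noindent{\bf Proof:}
By lemma \ref{moves}, a block $(-3,1,1,1)$ can be replaced by $(-1,-1,1,1)$ and then removed.

The plane bundle $\R V$ is orientable. Fix an orientation and a metric on it, and locate a line by its angle $\vartheta\in\R/\pi\Z$ with $N$. Each $L_i$ gives a map $\vartheta_i:\R P^1\to\R/\pi\Z$. Its degree is zero for $N$, and also for $N'$, which never meets $N$. The line $Q$ meets $N$ at $x=\pm1$ only, and its slope $x-1/x$ increases at both points. So the degree is $\pm2$ for $Q$.

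Let $(e_1,e_2)$ be a local orthonormal frame of $\R V$ with $e_1\in L_i$. Then $(e_1,(w-b_i)e_2)$ is a frame of $\R F_k$ near $w=b_i$. Crossing $w=b_i$ thus amounts to gluing by the reflection $\vartheta\mapsto2\vartheta_i(x)-\vartheta$. Hence $\R W_k$ is the mapping torus of
$$(x,\vartheta)\mapsto\Big(x,\ \vartheta+2\sum_i(-1)^i\vartheta_i(x)\Big).$$
All the indices with $L_i=Q$ are odd, so the Euler number is $\pm4k$. $\square$

\medskip
From now on, $(B,h)$ is one of the following two real curves with a real morphism to $\C P^1$:
\begin{itemize}
\item[--] {\it rational case:} $B=\C P^1$ and $h$ is the identity;
\item[--] {\it elliptic case:} $B$ is the plane cubic $\eta^2=\zeta^3+\zeta$ and $h=\eta$.
\end{itemize}
In both cases $h^{-1}(\infty)$ is a single real point $o$, and $h:\R B\to\R P^1$ is a homeomorphism. Put $Y=B\times B$ and $D=\{o\}\times B$. We pull back $F_k$ and $W_k$ by $h\times h$, without changing the notation. The real parts are unchanged up to homeomorphism, and the families of lemma \ref{moves} pull back to families which are constant near $D$.

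\subsection{Blowing up a real bisection}\label{bisection}

The part of $W_k$ over $D$ is the ruled surface $P(h^*V)$, whatever $k$ is. Let $(z_0:z_1)$ be its fiber coordinates, so that $z=z_0/z_1$ takes values in $M=h^*\cO(2)$. Fix $x_0\in\R B$ and three real sections:
\begin{itemize}
\item[--] $q_0$ of $\cO(x_0)$, with divisor $x_0$;
\item[--] $q_1$ of $M(x_0)$, with $q_1(x_0)\neq0$;
\item[--] $q_2$ of $M^2$, positive on $\R B$ and with simple zeros (perturb a sum of squares).
\end{itemize}
For a small real $\lambda\neq0$, let $\Gamma\subset P(h^*V)$ be the real curve
$$q_0\,(z_0^2+q_2z_1^2)+\lambda\, q_1z_0z_1=0 .$$
The coefficients have no common zero. The discriminant $\lambda^2q_1^2-4q_0^2q_2$ has simple zeros, two near $x_0$ and one near each zero of $q_2$. So $\Gamma$ is a smooth connected ramified double covering of $D$. In the rational case it has genus two.

Let $U\subset Y$ be a small neighborhood of $(o,x_0)$, identified with the unit ball of $\C^2$ by real holomorphic coordinates. Use $z$ to write $W_k|_U=U\times\C P^1$. Let $A\subset\C P^1$ be a thin open annulus around $\R P^1$, invariant under conjugation. We take $U$ and $A$ so small that $z_0^2+q_2z_1^2$ has no zero in the closure of $(U\cap D)\times A$. For small $\lambda$ we then have
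\begin{equation}\label{graph}
\Gamma\cap(U\times A)=\{(\kappa(z),z)\mid z\in A\},
\end{equation}
where $\kappa:A\to U$ is real, holomorphic, and tends uniformly to $0$ with $\lambda$. We fix $\lambda$ so that moreover $|\kappa|<1/10$.

Finally, let $X_k$ be the blowing up of $W_k$ along $\Gamma$. It is a real projective threefold, which is rational when $B$ is.

\section{Statements of the results}

\subsection{Deformation over $\C$}\label{overC}

By a {\it deformation} we mean a proper holomorphic submersion $\cX\to\Delta$ from a complex manifold onto the unit disc. It is {\it K\"ahler} if all its fibers are. It is {\it real} if $\cX$ carries an antiholomorphic involution lifting the conjugation of $\Delta$. Complex deformation equivalence is the equivalence relation generated by being isomorphic to fibers of one deformation. Real deformation equivalence is defined in the same way, with the fibers of real deformations over real points.

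\begin{prop}\label{complex}
In each of the two cases, the threefolds $X_k$ are joined by complex deformations with projective fibers.
\end{prop}

\noindent{\bf Proof:}
The families joining the $W_k$ are constant near $D$. They thus contain $\Gamma\times\Delta$, which we blow up. $\square$

\subsection{Deformation over $\R$}

\begin{theo}\label{diffeo}
In each of the two cases, the real threefolds $X_k$ are all equivariantly diffeomorphic.
\end{theo}

\begin{theo}\label{distinct}
Let $k\neq l$ be non-negative integers.

1. In the elliptic case, $X_k\times B^{n-3}$ and $X_l\times B^{n-3}$ are not real deformation equivalent, for any $n\geq3$.

2. In the rational case, no chain of real K\"ahler deformations joins $X_k$ to $X_l$.
\end{theo}

Theorem \ref{main} follows from these two theorems and proposition \ref{complex}.

\begin{rem}\rm
The circle $\R\Gamma$ is isotopic to a fiber of the trivial circle bundle $\R W_0$. The common real part of the $X_k$ is therefore $(T^2\#\R P^2)\times S^1$. We do not know whether the K\"ahler hypothesis can be removed in the rational case.
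\end{rem}

\section{Proofs of theorems \ref{diffeo} and \ref{distinct}}

Theorem \ref{diffeo} is proved in \S\ref{topology}, and the two parts of theorem \ref{distinct} in \S\ref{rational} and \S\ref{torus}. We use the following classical results.

\begin{theo}[Fujiki--Nakano \cite{FN}, Kodaira \cite{Kod}]\label{FN}
1. Let $E$ be a smooth hypersurface of a complex manifold. Assume that $E$ is a $\C P^1$-bundle over a manifold and that its normal bundle has degree $-1$ on the fibers. Then $E$ is the exceptional divisor of a blowing up of a complex manifold along a submanifold of codimension two, which contracts these fibers.

2. If a fiber of a deformation is the blowing up of a manifold $W$ along a submanifold $\Gamma$, then near this fiber the total space is the blowing up of a deformation of $W$ along a deformation of $\Gamma$.

3. If a fiber of a deformation is a $\C P^1$-bundle over $Y$, then near this fiber the total space is a $\C P^1$-bundle over a deformation of $Y$.
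\end{theo}

\subsection{Construction of the equivariant diffeomorphisms}\label{topology}

In this paragraph, a {\it bundle} is a smooth complex vector bundle $F$ of rank two over $Y$, with an antilinear involution lifting $c_Y$ and an invariant trivialization of $\det F$. Its real part is an oriented plane bundle over the torus $\R Y$. We orient $\R Y$ and denote by $e(F)$ the Euler number of this plane bundle. Let $T$ be a thin closed invariant tubular neighborhood of $D$.

\begin{lemma}\label{bundles}
Let $F,F'$ be bundles with $c_2(F)=c_2(F')$ and $e(F)=e(F')$. Every isomorphism between them over $T$ coincides near $D$ with an isomorphism over $Y$.
\end{lemma}

\noindent{\bf Proof:}
Isomorphisms are the equivariant sections of a fibration with fiber $SL_2(\C)$, whose fixed part has fiber $SL_2(\R)$. The obstruction to extending the given section over $\R Y$ lies in $H^2(\R Y,\R Y\cap T;\Z)=\Z$ and equals $\pm(e(F)-e(F'))=0$.

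The involution is free outside $T\cup\R Y$. The group $SL_2(\C)$ is $2$-connected and conjugation acts trivially on $\pi_3(SL_2(\C))=\Z$. So the only remaining obstruction lies in $H^4(Y/c_Y,(T\cup\R Y)/c_Y;\Z)$. This group is $\Z$, because $Y/c_Y$ is a closed connected oriented $4$-manifold and the subspace has the homotopy type of a $2$-complex. Pulling back to $Y$ multiplies the obstruction by two and gives $\pm(c_2(F)-c_2(F'))=0$. The section thus extends, and it can be smoothed equivariantly without changing it near $D$. $\square$

\medskip
The $F_k$ all have the same $c_2$, by proposition \ref{euler}. They are all identified with the pull back of $\cV$ over $T$. These identifications respect the determinants after multiplication by a real square root of $\prod_i(1-b_i/w)^{\pm1}$, which does not affect the projective bundles.

Fix a real point $v\in U\setminus T$ with $|v|>1/2$. Let $U_0$ be a small closed ball centered at $v$, and let $r(y_1,y_2)=(y_1,-y_2)$ in coordinates centered at $v$. The map $r$ commutes with the conjugation. It preserves the orientation of $U_0$ and reverses that of $\R U_0$. The next lemma is where the blowing up is used.

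\begin{lemma}\label{flip}
Let $F'$ be a bundle equal to $F_0$ over $T\cup U$, and let $X'$ be the blowing up of $P(F')$ along $\Gamma$. If $U_0$ is small enough, there is an equivariant diffeomorphism $\Phi$ of $X'$ whose restriction to $U_0\times\C P^1$ is $r\times{\rm id}$.
\end{lemma}

\noindent{\bf Proof:}
Note that $X'$ is well defined, since $P(F')$ coincides with the complex manifold $W_0$ near $\Gamma$. Let $\rho$ be a smooth radial function on $U$, equal to $1$ for $|y|\leq1/4$ and to $0$ for $|y|\geq1/2$, with $|d\rho|\leq5$. The map $(y,z)\mapsto(y-\rho(y)\kappa(z),z)$ is an equivariant diffeomorphism of $U\times A$. It is holomorphic near $\Gamma$ and, by (\ref{graph}), takes $\Gamma$ to $\{0\}\times A$. It therefore identifies the part of $X'$ over $U\times A$ with $\widetilde U\times A$, where $\widetilde U$ is the blowing up of $U$ at the origin. This identification is the identity for $|y|\geq1/2$.

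We realize $r$ by two compactly supported isotopies of $\widetilde U$. First, $\R\widetilde U$ is a M\"obius band. So there is a path of frames of $\R\widetilde U$ from the standard frame at $v$ to its image under $r$. Complexify these frames and apply the exponential map of an invariant metric which is Euclidean near $v$. For small $U_0$, this gives an equivariant isotopy of embeddings $U_0\to\widetilde U$ from the inclusion to $r$. Extend it to an equivariant compactly supported isotopy $\psi_\tau$ of $\widetilde U$, $\tau\in[0,1]$, with $\psi_0={\rm id}$. Second, extend the rotations $(y_1,y_2)\mapsto(y_1,e^{i\pi\tau}y_2)$ of $U_0$ to an isotopy $\chi_\tau$ with $\chi_0={\rm id}$, supported in a slightly larger ball $U_1\subset\{|y|>1/2\}\setminus T$. This one is not equivariant.

The path from $\psi_1$ to $\chi_1$ through the identity restricts to a loop in the space of orientation preserving embeddings of $U_0$ in $\widetilde U$. This space has the homotopy type of the oriented frame bundle of $\widetilde U$. It is simply connected, because $\widetilde U$ is simply connected and not spin. Restriction from compactly supported diffeomorphisms to embeddings of $U_0$ has the homotopy lifting property \cite{Pa}. Hence $\psi_1$ and $\chi_1$ are joined by a smooth path of diffeomorphisms, supported in a fixed compact set, all equal to $r$ on $U_0$.

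For $z$ in the closed upper hemisphere of $\C P^1$, define a diffeomorphism $\Phi_z$ of $\widetilde U$ as follows. It is $\psi_1$ near $\R P^1$, it is $\chi_1$ outside a compact subset of $A$, and in between it follows the above path as a function of the latitude. On the lower hemisphere, set $\Phi_{\bar z}=c\circ\Phi_z\circ c$, where $c$ is the conjugation of $\widetilde U$. The two definitions match, since $\psi_1$ commutes with $c$.

Now let $\Phi(y,z)=(\Phi_z(y),z)$ on $(\widetilde U\times A)\cup(U_1\times\C P^1)$. This is an equivariant diffeomorphism of an open subset of $X'$, with compact support. We extend it by the identity. $\square$

\medskip
\noindent{\bf Proof of theorem \ref{diffeo}:}
Given a bundle $F'$ as in lemma \ref{flip} and an equivariant map $g:\partial U_0\to SL_2(\C)$, let $F'(g)$ be obtained by cutting out $U_0\times\C^2$ and gluing it back by $g$. Up to universal signs, this adds to $c_2$ the degree of $g$, and to $e$ the degree of the restriction $\partial\R U_0\to SL_2(\R)$. Take
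$$g(y_1,y_2)=\left[\frac1{|y|}\begin{pmatrix}y_1&-\bar y_2\\ y_2&\bar y_1\end{pmatrix}\right]^{\pm k}.$$
The maps $g$ and $g\circ r$ have the same degree, and their real restrictions have opposite degrees $\pm k$. So $F'(g)$ and $F'(g\circ r)$ have the same $c_2$. By proposition \ref{euler}, we can choose the sign so that
$$e(F'(g))-e(F'(g\circ r))=e(F_k)-e(F_0).$$

Let $F'$ be obtained from $F_0$ by the gluing $(g\circ r)^{-1}$, performed on a ball centered at a real point and disjoint from $T\cup U$, in real coordinates which orient $\R Y$ as those of $U_0$ do. Then $F'(g\circ r)$ has the invariants of $F_0$, and $F'(g)$ those of $F_k$. By lemma \ref{bundles}, $X_0$ and $X_k$ are equivariantly diffeomorphic to the manifolds obtained from $X'$ by regluing $U_0\times\C P^1$ with $g\circ r$ and with $g$ respectively. These two are equivariantly diffeomorphic: use $\Phi$ outside $U_0\times\C P^1$ and $r\times{\rm id}$ inside. $\square$

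\subsection{When the base is rational}\label{rational}

In the rational case, the blowing down can be read from the intersection numbers.

\begin{prop}\label{ray}
Let $X$ be joined to the rational threefold $X_0$ by complex K\"ahler deformations. Then $X$ is projective and has exactly one $K_X$-negative extremal ray. The contraction of this ray is the blowing up of a smooth threefold along a smooth curve.
\end{prop}

\noindent{\bf Proof:}
The group $H^2(X_0;\Z)$ has a basis $a,b,\xi,E$. Here $a$ and $b$ are the pull backs of the classes of $\{w=0\}$ and $\{x=0\}$, $\xi$ is the class of $\cO_{W_0}(1)$ and $E$ is the exceptional divisor. On $W_0$ we have $a^2=b^2=0$, $\xi^2=-2ab$ and $ab\xi=1$. The curve $\Gamma$ has class $2\xi+3b$ in the surface $P(V)$, whose normal bundle is trivial. So $a\cdot\Gamma=0$, $b\cdot\Gamma=2$, $\xi\cdot\Gamma=3$, and the normal bundle of $\Gamma$ has degree $12$. For $H=x_1a+x_2b+x_3\xi-x_4E$, we get
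$$H^3=6x_1x_2x_3-2x_3^3-3x_4^2(2x_2+3x_3)+12x_4^3 .$$
The canonical class has coordinates $(-2,-2,-2,-1)$, and its cube is $-14$.

Transport this basis to $X$. The Hodge numbers are constant in K\"ahler deformations, so $h^{0,1}(X)=h^{0,2}(X)=0$. Thus $X$ is projective, with Picard group $H^2(X;\Z)$. As $K_X^3<0$, it has a $K_X$-negative extremal ray. Take any such ray, and let $\ell$ be the linear form on $H^2(X;\Z)$ given by a curve spanning it. The rational classes killed by $\ell$ come from the target of the contraction. By Mori's classification \cite{Mo}, this contraction either has a target of dimension at most two, or contracts a divisor $E'$ to a point, or is the blowing up of a smooth threefold along a smooth curve, with exceptional divisor $E'$.

In the first case $\ell$ would divide $H^3$. But $H^3$ is irreducible: it has degree one in $x_1$, and the coefficient $6x_2x_3$ is prime to the remaining part.

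In the other two cases, let $(\alpha,\beta,\gamma,\epsilon)\neq0$ be the coordinates of $E'$. The quadratic form $q=E'\cdot H^2$ is
$$q=2x_1(\gamma x_2+\beta x_3)+2x_3(\alpha x_2-\gamma x_3)-2\epsilon x_4(2x_2+3x_3)+(12\epsilon-2\beta-3\gamma)x_4^2 .$$
If $E'$ were contracted to a point, $q$ would be a multiple of $\ell^2$. Having no term in $x_1^2$ or $x_2^2$, it would involve neither $x_1$ nor $x_2$, which forces $E'=0$.

So we are in the third case, and we take for $\ell$ the class of a fiber of $E'$. Then $\ell$ divides $q$, and $\ell(E')=\ell(K_X)=-1$. The last equality shows that the coefficient of $x_4$ in $\ell$ is odd.

\smallskip
{\bf First case:} $(\beta,\gamma)\neq0$. The factor of $q$ which does not involve $x_1$ is $\gamma x_2+\beta x_3$, and $\ell$ must be the other one. So $q$ involves $x_4$ but not $x_4^2$. Divisibility by $\gamma x_2+\beta x_3$ then gives $\epsilon\neq0$, $\gamma=2\epsilon$, $\beta=3\epsilon$ and $\alpha=-4\epsilon/3$. Thus $E'$ is an integral multiple of $(-4,9,6,3)$, and $\ell$ is an integral multiple of $3x_1-2x_3-3x_4$. Then $33$ divides $\ell(E')$, a contradiction.

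\smallskip
{\bf Second case:} $\beta=\gamma=0$. Then $q/2=\alpha x_2x_3-\epsilon x_4(2x_2+3x_3-6x_4)$. The discriminant of this ternary form is a non-zero multiple of $\alpha\epsilon(\alpha-\epsilon)$, and it must vanish. If $\epsilon=0$, no factor involves $x_4$. If $\alpha=\epsilon$, the factors are $x_2-3x_4$ and $x_3-2x_4$. They take the values $-3\epsilon$ and $-2\epsilon$ on $E'$, which contradicts $\ell(E')=-1$. So $\alpha=0$, and by parity $\ell$ is a multiple of $x_4$.

\smallskip
Hence $\ell=x_4$, and the ray is unique. $\square$

\medskip
\noindent{\bf Proof of the second part of theorem \ref{distinct}:}
Consider a real K\"ahler deformation in a chain starting at $X_k$. Each fiber has the blowing down of proposition \ref{ray}. By theorem \ref{FN}, the blowing down of one fiber extends to the nearby ones. There it contracts curves of class $\ell$, so it is again the one of proposition \ref{ray}. These blowing downs thus form a deformation $\cW\to\Delta$. By uniqueness of the ray, the real structure permutes the contracted curves and descends to $\cW$. By Ehresmann's theorem, the real fibers of $\cW$ have diffeomorphic real parts.

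The blowing down of $X_k$ is $W_k$. A chain from $X_k$ to $X_l$ would therefore make $\R W_k$ and $\R W_l$ diffeomorphic, against proposition \ref{euler}. $\square$

\subsection{When the base is a torus}\label{torus}

Here the fibers of a deformation are not assumed to be K\"ahler, so that Mori's classification does not apply. We use the local topology of the Albanese map instead.

Say that a compact complex manifold $X$ of dimension $n\geq3$ is {\it of toral type} if it is the blowing up of a manifold $W$ along $\Gamma$, where:
\begin{itemize}
\item[--] $p:W\to Y$ is a holomorphic $\C P^1$-bundle over a complex torus;
\item[--] $\Gamma$ is a smooth hypersurface of $p^{-1}(D)$, where $D$ is a translate of a subtorus of codimension one;
\item[--] $p:\Gamma\to D$ is finite of degree two, and its branch locus is a non-empty union of translates of one subtorus.
\end{itemize}
In the elliptic case, $X_k\times B^{n-3}$ is of toral type.

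The map $X\to Y$ is the Albanese map. Let $f$ be the class of its smooth fibers and $e$ that of the curves contracted by $X\to W$. A fiber over $D$ consists of a curve of class $f-2e$ and of two curves of class $e$, which coincide over the branch locus. We have $K_X\cdot f=-2$ and $K_X\cdot e=-1$. So the blowing down is intrinsic: it contracts exactly the rational curves $C$ with $K_X\cdot C=-1$.

\begin{prop}\label{toral}
If one fiber of a deformation $\cX\to\Delta$ is of toral type, then all of them are.
\end{prop}

\noindent{\bf Proof:}
Denote the fibers by $\cX_t$. We first check that the condition is open. By theorem \ref{FN}, $W$, $Y$ and $\Gamma$ deform with $X$. The manifold $Y_t$ is a torus and $\Gamma_t\to Y_t$ remains finite. The image of $H_1(\Gamma_t)$ in $H_1(Y_t)$ has rank $2n-4$. A real linear form on the universal covering of $Y_t$ which kills this image defines a pluriharmonic function on $\Gamma_t$, hence a constant. So $\Gamma_t$ maps onto a translate $D_t$ of a subtorus, with degree two. The ramification locus is cut out transversally by the Jacobian and so deforms smoothly. The same argument applied to its components gives the last condition.

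Now let $G$ be a connected component of the set of $t$ for which $\cX_t$ is of toral type. We prove that $G$ is closed. We may assume that $0$ is in the closure of $G$, and we shrink $\Delta$ around $0$ when needed. For $t\in G$, the homology classes of $D_t$ and of the branch locus do not depend on $t$. We will use several times the following consequence of the open mapping theorem:
\begin{itemize}
\item[$(*)$] an irreducible analytic germ at a point over $t=0$, which has no point over $G$, lies in $\{t=0\}$.
\end{itemize}

{\bf First step: the Albanese map.}
The direct image of $\Omega^1_{\cX/\Delta}$ is torsion free, hence free, and it has rank $n-1$ as one sees over $G$. A basis restricts on every fiber to linearly independent holomorphic forms. These forms are closed over $G$, hence everywhere. A closed holomorphic $1$-form with exact real part on a compact manifold is zero, by the maximum principle. As $b_1(\cX_t)=2n-2$, the periods form a lattice of $\C^{n-1}$ for every $t$. Integrating from a section, we get a family of tori $\cY\to\Delta$ and a proper holomorphic map $\pi:\cX\to\cY$. It is the Albanese map on the fibers over $G$, and so it is surjective.

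The subspace $H_1(D_t;\R)$ of $H_1(Y_t;\R)$ is complex for $t\in G$. This is a rank condition on the periods, so it holds for all $t$. The quotient of $\cY$ by the corresponding subtori is a family of elliptic curves. The critical values of $\pi$ form an analytic set whose fiber over $t\in G$ is $D_t$. Its components which dominate $\Delta$ thus project onto a curve of degree one over $\Delta$ in this quotient, that is, onto a section. The preimage of this section is a smooth family $\cD\subset\cY$ of translates $D_t$ of subtori, extending the one over $G$.

\medskip
{\bf Second step: the topology of the fibers of $\pi$.}
Let $y\in Y_0$ and $Z=\pi^{-1}(y)$. In the universal covering $\C^{n-1}\times\Delta$ of $\cY$, take a neighborhood $\Omega=U\times\Delta'$ of $y$, where $U$ is now a small ball and $\Delta'$ a much smaller disc. Put $\cX_\Omega=\pi^{-1}(\Omega)$ and $\cD_\Omega=\cD\cap\Omega$.

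The squared distance to $y$ pulls back to a proper real analytic function near $Z$ in $\cX_0$, so it has no small positive critical value. Hence $\pi^{-1}(U\times\{0\})$ has the homology of $Z$. Moreover, $\cX_\Omega\to\Delta'$ is a trivial fibration, by Ehresmann's theorem for manifolds with boundary. Thus $Z$, $\cX_\Omega$ and $\pi^{-1}(U\times\{t\})$ have the same homology. For $t\in G\cap\Delta'$, the blowing up formula gives
$$H_j(Z;\Z)=H_j(\C P^1;\Z)\oplus H_{j-2}(\Gamma_t|_U;\Z).$$

If $y\notin D_0$, then $\Gamma_t|_U$ is empty. Otherwise it is a double covering of the ball $D_t\cap U$, branched along some number $m$ of parallel hyperplanes. It then has the homotopy type of a graph, whose first Betti number is $m-1$ if $m\geq1$. In all cases $H_j(Z)=0$ for $j\geq4$, so $Z$ is a curve. This forces $H_3(Z)=0$, that is, $m\leq1$.

As $H_1(Z)=0$, the irreducible components of $Z$ are rational. Their classes form a basis of $H_2(\cX_\Omega;\Z)$. Another basis of this group is
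$$(f)\ \text{ if } y\notin D_0,\qquad (f,e)\ \text{ if } m=1,\qquad (f,e_1,e_2)\ \text{ if } m=0,$$
where $e_1,e_2$ are the exceptional curves over the two sheets of $\Gamma_t|_U$. In particular, $m$ depends only on $y$. The set $\Lambda\subset D_0$ where $m=1$ is therefore the limit of the branch loci as $t\in G$ tends to $0$. It is a non-empty finite union of translates of a subtorus of codimension one in $D_0$. So $D_0\setminus\Lambda$ is connected.

After shrinking $\Delta$, all the fibers of $\pi$ are curves and $\pi$ is flat. So $f$ is a combination with positive coefficients of all the components of $Z$. Note also the following:
\begin{itemize}
\item[$(**)$] in a proper flat family of curves over a manifold, with Cohen--Macaulay total space and general fiber $\C P^1$, an irreducible fiber of multiplicity one is isomorphic to $\C P^1$.
\end{itemize}
Indeed, such a fiber is reduced and has arithmetic genus zero. This applies to $Z$ when $y\notin D_0$. Shrinking $\Delta$ again, $\pi$ is thus a $\C P^1$-bundle over $\cY\setminus\cD$.

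\medskip
{\bf Third step: an exceptional curve stays irreducible.}
Let $y\in D_0$. Every irreducible component of the hypersurface $\pi^{-1}(\cD_\Omega)$ is flat and surjective over the connected manifold $\cD_\Omega$, and the components of its general fibers are homologous in $\cX_\Omega$. Looking over $G$, we can list these hypersurfaces. One of them has general fiber of canonical degree zero. If $m=0$, there are two others, $\cE_1$ and $\cE_2$, with fibers of classes $e_1$ and $e_2$. If $m=1$, there is one other, $\cE$, whose general fiber consists of two curves of class $e$.

We claim that $Z$ has a component of class $e_1$ or $e_2$ if $m=0$, and of class $e$ if $m=1$. Since $K_\cX\cdot f=-2$, some component $C$ of $Z$ satisfies $K_\cX\cdot C<0$. At the normalization map of $C$, the space of holomorphic maps $\C P^1\to\cX_\Omega$ has dimension at least $-K_\cX\cdot C+n+1\geq n+2$. The nearby maps have their images in fibers of $\pi$. They are birational onto these images, as $[C]$ is primitive. Since $[C]\neq f$, these fibers lie over $\cD_\Omega$. The maps into a given fiber depend on at most three parameters, and $\dim\cD_\Omega=n-1$. So they reach general fibers over $\cD_\Omega$. Thus $[C]$ is the class of a component of negative canonical degree of such a fiber, which proves the claim.

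\medskip
{\bf Fourth step: the points of $D_0\setminus\Lambda$.}
Let $m=0$ and, say, $[C]=e_1$. The fiber of $\cE_1$ over $y$ has class $e_1$. As the components of $Z$ are independent, this fiber is $C$ with multiplicity one. By $(**)$, $\cE_1$ is a $\C P^1$-bundle over $\cD_\Omega$, after shrinking $\Omega$. Its normal bundle has degree $-1$ on the fibers, as it has over $G$. By theorem \ref{FN}, it blows down to a section $\Gamma_1$ over $\cD_\Omega$ of a manifold $\cX'\to\Omega$.

The fiber of $\cX'$ over $y$ has two components, which form a basis of $H_2(\cX';\Z)$. Its general fibers over $\cD_\Omega$ have two components, of classes $e_2$ and $f-e_2$. The third step and the previous argument apply to $\cX'$, and allow us to blow down one of the two hypersurfaces lying over $\cD_\Omega$. The result is a $\C P^1$-bundle, by $(**)$. So $\cX'$ is the blowing up of a $\C P^1$-bundle along a section over $\cD_\Omega$. In such a manifold, either of the two hypersurfaces can be blown down to give a $\C P^1$-bundle. We choose the image $\cE'_2$ of $\cE_2$.

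The divisor $\cE'_2\cap\Gamma_1$ of $\Gamma_1\cong\cD_\Omega$ has no point over $G$. By $(*)$, near $y$ it is either empty or supported on $\{t=0\}$. If it is empty, $\cX_\Omega$ is the blowing up of a $\C P^1$-bundle along two disjoint sections over $\cD_\Omega$, and none of its compact curves is homologous to zero in $\cX$. If it is not, every fiber over a point of $D_0$ near $y$ contains a curve of class $e_2-e_1$, which is homologous to zero in $\cX$. The points where the second alternative holds thus form an open and closed subset of $D_0\setminus\Lambda$.

This subset avoids a neighborhood of $\Lambda$. Indeed, at a point of $\Lambda$ the group $H_2(\cX_\Omega;\Z)=\Z f\oplus\Z e$ injects into $H_2(\cX;\Z)$. Moreover, for small $\Omega$, local hypersurfaces transversal to the components of $Z$ form a relatively ample divisor, so no compact curve is homologous to zero in $\cX_\Omega$. Since $\Lambda\neq\emptyset$ and $D_0\setminus\Lambda$ is connected, the first alternative holds everywhere.

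\medskip
{\bf Fifth step: the points of $\Lambda$.}
Let $m=1$. Then $Z=C\cup C'$ with $[C]=e$. Both $(C,C')$ and $(e,f)$ are bases, so $C'$ has multiplicity one in the fiber. After shrinking $\Omega$, there is thus a section $H\subset\cX_\Omega$ of $\pi$ through a general point of $C'$. It satisfies $H\cdot e=0$ and $H\cdot f=1$.

The sheaf $\cO(-H)$ has Euler characteristic zero on the fibers. The locus of $\Omega$ where it has cohomology is therefore the zero set of a determinant. This locus is contained in $\cD_\Omega$ and misses the general points of $\cD_\Omega$ over $G$. So it is empty. On any fiber, the exact sequences
$$0\to\cO(-H)\to\cO\to\C\to0,\qquad 0\to\cO\to\cO(H)\to\C\to0$$
now show that $\cO(H)$ has $h^0=2$, $h^1=0$ and no base point. We get a morphism $\mu:\cX_\Omega\to\C P^1\times\Omega$ which contracts $C$. Over $G$, and near the fibers over $D_0\setminus\Lambda$, it is the blowing down already known.

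The fiber of $\cE$ over $y$ has class $2e$, so it is supported on $C$. Hence $\mu(\cE)$ is a hypersurface of $\C P^1\times\cD_\Omega$ which is finite of degree two over $\cD_\Omega$ near $y$. It has an equation $z^2=\delta$ with $\delta(y)=0$. By the fourth step, $\delta$ has no zero on $D_0\setminus\Lambda$. For $t\in G$, it vanishes simply on a single hyperplane of $D_t\cap U$. The argument principle, applied on small affine discs transversal to $\Lambda$, shows that $\delta|_{D_0}$ vanishes simply on $\Lambda$. So $\mu(\cE)$ is smooth over $\Delta'$.

The ideal of $\mu(\cE)$ pulls back to $\cO(-\cE)\cdot J$, where $J$ is locally generated by two functions. The zero set of $J$ has no point over $G$ or over $D_0\setminus\Lambda$. By $(*)$, near $Z$ it lies in $\pi^{-1}(\Lambda)$, which has codimension three in $\cX$. It is therefore empty, and $\mu$ lifts to the blowing up of $\mu(\cE)$. For the same reason, the Jacobian of this bimeromorphic lift does not vanish. So the lift is an isomorphism.

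The local blowing downs of the last two steps all contract exactly the curves of canonical degree $-1$ in the fibers of $\pi$. They glue, and they exhibit $\cX_0$ as a manifold of toral type with branch locus $\Lambda$. $\square$

\medskip
\noindent{\bf Proof of the first part of theorem \ref{distinct}:}
Consider a real deformation in a chain starting at $X_k\times B^{n-3}$. All its fibers are of toral type, by proposition \ref{toral}. Their blowing downs are intrinsic, so by theorem \ref{FN} they form a deformation $\cW\to\Delta$, to which the real structure descends. The real fibers of $\cW$ have diffeomorphic real parts. Hence the group
$$H_1\big(\R W_k\times(\R B)^{n-3};\Z\big)=\Z^{n-1}\oplus\Z/4k\Z$$
depends only on the real deformation class of $X_k\times B^{n-3}$. This group determines $k$. $\square$

\begin{thebibliography}{99}

\bibitem{Cat} F.~Catanese. Deformation types of real and complex manifolds. arXiv:math/0111245.

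\bibitem{CF} F.~Catanese and P.~Frediani. Real hyperelliptic surfaces and the orbifold fundamental group. {\it J. Inst. Math. Jussieu} 2, 2003.

\bibitem{DIK1} A.~Degtyarev, I.~Itenberg and V.~Kharlamov. {\it Real Enriques surfaces}. Lecture Notes in Math. 1746, Springer, 2000.

\bibitem{DIK2} A.~Degtyarev, I.~Itenberg and V.~Kharlamov. On deformation types of real elliptic surfaces. {\it Amer. J. Math.} 130, 2008.

\bibitem{DK} A.~Degtyarev and V.~Kharlamov. Real rational surfaces are quasi-simple. {\it J. Reine Angew. Math.} 551, 2002.

\bibitem{FN} A.~Fujiki and S.~Nakano. Supplement to ``On the inverse of monoidal transformation''. {\it Publ. RIMS} 7:637--644, 1971/72.

\bibitem{Kh} V.~Kharlamov. Overview of topological properties of real algebraic surfaces. arXiv:math/0502127.

\bibitem{KK} V.~Kharlamov and Vik.~Kulikov. Surfaces with DIF$\neq$DEF real structures. arXiv:math/0507059.

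\bibitem{Kod} K.~Kodaira. On stability of compact submanifolds of complex manifolds. {\it Amer. J. Math.} 85:79--94, 1963.

\bibitem{Ko1} J.~Koll\'ar. Real algebraic threefolds III. Conic bundles. arXiv:math/9802053.

\bibitem{Ko2} J.~Koll\'ar. The topology of real and complex algebraic varieties. {\it Adv. Stud. Pure Math.} 31, 2001.

\bibitem{Mo} S.~Mori. Threefolds whose canonical bundles are not numerically effective. {\it Ann. of Math.} 116:133--176, 1982.

\bibitem{Pa} R.~Palais. Local triviality of the restriction map for embeddings. {\it Comment. Math. Helv.} 34:305--312, 1960.

\bibitem{St} S.~A.~Str\o mme. Deforming rank two vector bundles on $\mathbb P^2$. {\it Math. Ann.} 263, 1983.

\bibitem{W1} J.-Y.~Welschinger. Real structures on minimal ruled surfaces. {\it Comment. Math. Helv.} 78, 2003.

\bibitem{W2} J.-Y.~Welschinger. Deformation classes of real ruled manifolds. arXiv:math/0212123.

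\end{thebibliography}

\end{document}
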